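# THE DISTANCE FROM MULTI-CLASS QUEUEING NETWORKS AND BALANCED FAIRNESS TO PROPORTIONAL FAIRNESS

Claude

*Autonomous unpublished manuscript*

We determine how far the stationary throughput of a closed product form network of single-server queues can be from the proportionally fair allocation. For every population vector and every number of queues, we find the smallest and largest possible values of their ratio on each route. The resulting error has order $n_i^{-1/2}$ on a route with $n_i$ packets, uniformly over capacities, routes and the other populations.

We then prove that balanced fairness converges to proportional fairness on every convex capacity region, removing the earlier assumption that the limit exists. When $N$ documents are divided between routes in fixed proportions, the error is $O(\sqrt{\log N/N})$. The logarithm can be removed for polytopes, but not in general.

**1. Introduction.** This paper measures how accurately two models of a communication network solve an optimization problem that neither was designed to solve. Electrical networks suggest the form of the answer. By Thomson's principle the current minimizes energy, and any other flow with the same sources exceeds the minimum by the energy of its difference from the current. A bound on the loss in the objective is therefore a bound on a weighted sum of squared errors. We obtain bounds of this kind with proportional fairness [8] in place of Thomson's principle.

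Walton [14] studied a packet network at three levels: a microscopic queueing model, a macroscopic flow level model and a teleological optimization problem. His Theorem 7.2 states that the throughput of a closed multi-class network satisfies
$$\Lambda^{\rm SN}(\lfloor hx\rfloor)\to\Lambda^{\rm PF}(x)\qquad\text{as }h\to\infty,$$
as earlier heuristics such as that of Schweitzer [13] had suggested. The proof uses large deviations and gives no rate. Anselmi, D'Auria and Walton [1] allow route-dependent service requirements and identify the limit of the non-bottleneck queues, again for a fixed network and fixed proportions. Asymptotic expansions of the normalizing constant are given by McKenna, Mitra and Ramakrishnan [12] and Casale [5].

Our first result replaces this limit by optimal bounds at every finite population. Theorem 3.1 shows that any network of $J$ queues satisfies
$$\sum_i n_i\Big(\log\frac{\Lambda_i^{\rm SN}(n)}{\Lambda_i^{\rm PF}(n)}\Big)^2\le J-1.$$
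Theorem 3.2 gives the exact extremes of each ratio, together with networks that attain them.

Our second result concerns balanced fairness, the insensitive allocation of Bonald and Proutière [2, 3]. Massoulié [11] proved that it has the proportionally fair large deviations rate function. He observed in his Remark 2 that if its rates have a limit, then the limit is proportionally fair. Walton [15] extended this conditional statement to all insensitive, maximum stable allocations, and constructed such an allocation with no limit. Large deviations alone therefore cannot show that balanced fairness converges, and to our knowledge the question has remained open. Theorem 4.1 and Corollary 4.1 prove convergence on every capacity region, with an explicit bound.

Our last results identify the order of this convergence. It is $N^{-1/2}$ on a polytope, for proportions bounded away from zero (Theorem 5.1). On general regions the additional factor $\sqrt{\log N}$ in Theorem 4.1 is needed (Theorem 6.1). We do not know whether, on polytopes, balanced fairness obeys a bound like the one displayed above with a constant depending only on $J$.

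1.1. *Organization.* Section 2 recalls the queueing model, and Section 3 proves the bounds on its throughput. Section 4 proves convergence of balanced fairness. Section 5 compares balanced fairness with a mixture of queueing networks and so removes the logarithm for polytopes. Section 6 constructs regions on which the logarithm appears. The Appendix contains the proofs of three lemmas.

1.2. *Notation: Capacity regions and proportional fairness.* There are $I$ routes. The vector $n\in\mathbb Z_+^I$ counts the documents on each route, and $N=|n|$, where $|x|=\sum_i|x_i|$. We write $x^n=\prod_i x_i^{n_i}$ with $0^0=1$, and $n!=\prod_i n_i!$, $\binom Nn=N!/n!$. The $i$th unit vector is $e_i$.

A *capacity region* is a compact convex set $\mathcal C\subset\mathbb R_+^I$ with nonempty interior that contains every nonnegative vector dominated by one of its points. A *network* of $J$ queues is specified by load vectors $a_1,\dots,a_J\in\mathbb R_+^I$, with each route placing a positive load on some queue. Its capacity region is the polytope
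$$\mathcal C=\{\Lambda\ge0:\ a_j\cdot\Lambda\le1\text{ for all }j\}.$$
In [14], $a_{ji}=1/C_j$ if route $i$ visits queue $j$, of capacity $C_j$, and $a_{ji}=0$ otherwise.

For $x\in\mathbb R_+^I$, the *proportionally fair* allocation $\lambda=\Lambda^{\rm PF}(x)$ maximizes $\sum_i x_i\log\Lambda_i$ over $\mathcal C$, with $\lambda_i=0$ when $x_i=0$. It satisfies the first-order condition
$$\sum_{i:x_i>0}x_i\frac{\Lambda_i}{\lambda_i}\le|x|\qquad\forall\Lambda\in\mathcal C.\tag{1.1}$$
Empty routes receive rate zero under all our allocations and may be deleted. Sums and products of ratios of rates run over the nonempty routes.

**2. A microscopic queueing model.** We consider the closed product form networks of Kelly [7], with $n_i$ packets circulating on route $i$. Their normalizing constants $B_n$ are determined by
$$\sum_n B_nz^n=\prod_{j=1}^J(1-a_j\cdot z)^{-1}.\tag{2.1}$$
Set $B_n=0$ for $n\notin\mathbb Z_+^I$. The stationary throughput, called the spinning or store-forward allocation, is
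$$\Lambda_i^{\rm SN}(n)=B_{n-e_i}/B_n.$$
See [14, Corollary 2.3], and [1, Lemma 1] for processor sharing queues with general loads. This formula is all that we use about the dynamics.

Let $B^{(j)}$ be defined by (2.1) with queue $j$ omitted. Multiplying (2.1) by $1-a_j\cdot z$ gives the convolution recursion of Buzen [4],
$$B_n=\sum_i a_{ji}B_{n-e_i}+B_n^{(j)}.\tag{2.2}$$
In particular, $\Lambda^{\rm SN}(n)\in\mathcal C$.

Put $y_i(q)=\sum_j a_{ji}q_j$, and let $u$ be the uniform distribution on $\Delta=\{\theta\in\mathbb R_+^J:|\theta|=1\}$. The following representations are known [5, 12].

LEMMA 2.1. *For any nonnegative load vectors,*
$$B_n=\frac1{n!}\int_{\mathbb R_+^J}y(q)^ne^{-|q|}\,dq=\binom{N+J-1}{J-1}\binom Nn\int_\Delta y(\theta)^n\,u(d\theta).$$

PROOF. For small $z$, write $(1-a_j\cdot z)^{-1}=\int_0^\infty e^{-q_j(1-a_j\cdot z)}dq_j$ and compare coefficients in (2.1). Then substitute $q=t\theta$ and integrate over $t$. □

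Let $\mathbb E_n$ denote expectation under the distribution proportional to $y(\theta)^nu(d\theta)$. For $n_i\ge1$, the lemma gives
$$\Lambda_i^{\rm SN}(n)=\frac{n_i}{N+J-1}\,\mathbb E_n\Big[\frac1{y_i(\theta)}\Big].\tag{2.3}$$

**3. Distance to the teleological description.** We first show that an allocation which nearly satisfies the first-order condition is nearly proportionally fair.

LEMMA 3.1. *Let $x,x'\in\mathbb R_+^I$ and $\lambda=\Lambda^{\rm PF}(x)$. Suppose $\Lambda\in\mathcal C$ is positive on the support of $x'$ and*
$$\sum_{i:x_i'>0}x_i'\frac{\lambda_i}{\Lambda_i}\le|x'|+d.$$
*Then*
$$\sum_{i:x_ix_i'>0}\sqrt{x_ix_i'}\Big(\log\frac{\Lambda_i}{\lambda_i}-\frac12\log\frac{x_i'}{x_i}\Big)^2\le d+\sum_i\big(\sqrt{x_i'}-\sqrt{x_i}\big)^2.$$

PROOF. Let $s_i$ be the expression that is squared on the left. Then
$$x_i\frac{\Lambda_i}{\lambda_i}+x_i'\frac{\lambda_i}{\Lambda_i}=2\sqrt{x_ix_i'}\cosh s_i\ge\sqrt{x_ix_i'}\,(2+s_i^2).$$
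By (1.1) and the hypothesis, the left-hand sides sum to at most $|x|+|x'|+d$. □

By (1.1), the hypothesis holds with $d=0$ for $\Lambda=\Lambda^{\rm PF}(x')$. This recovers the fact that $\Lambda_i^{\rm PF}$ is continuous wherever $x_i>0$.

THEOREM 3.1. *For every network of $J$ queues and every $n$,*
$$\sum_i n_i\Big(\log\frac{\Lambda_i^{\rm SN}(n)}{\Lambda_i^{\rm PF}(n)}\Big)^2\le J-1.$$
*Moreover, $\Lambda^{\rm SN}(\lfloor hx\rfloor)=\Lambda^{\rm PF}(x)+O(h^{-1/2})$ for each $x\in\mathbb R_+^I$.*

PROOF. For any $\lambda\in\mathcal C$ we have $\sum_i\lambda_iy_i(\theta)=\sum_j\theta_j\,a_j\cdot\lambda\le1$. So (2.3) and Jensen's inequality give
$$\sum_i n_i\frac{\lambda_i}{\Lambda_i^{\rm SN}(n)}\le(N+J-1)\sum_i\lambda_i\,\mathbb E_n[y_i(\theta)]\le N+J-1.\tag{3.1}$$
Apply Lemma 3.1 with $d=J-1$, first to the pair $(n,n)$ and then to $(hx,\lfloor hx\rfloor)$. □

When $J=1$ the two allocations coincide. When there is a single route, (3.1) is the balanced job bound $\Lambda^{\rm SN}/\Lambda^{\rm PF}\ge N/(N+J-1)$ of [16]. In all other cases the next theorem gives the best possible bounds.

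For $J\ge2$ and $1\le k<N$, put $\beta=k/N$ and $f(x)=|x-\beta|^{J-2}x^k(1-x)^{N-k}$. Define
$$L_J(k,N)=\frac{k}{N+J-1}\,\frac{\int_\beta^1x^{-1}f(x)\,dx}{\int_\beta^1f(x)\,dx},\qquad U_J(k,N)=\frac{k}{N+J-1}\,\frac{\int_0^\beta x^{-1}f(x)\,dx}{\int_0^\beta f(x)\,dx}.$$

THEOREM 3.2. *For every network of $J\ge2$ queues and every $n$ with $1\le n_i<N$,*
$$L_J(n_i,N)\le\frac{\Lambda_i^{\rm SN}(n)}{\Lambda_i^{\rm PF}(n)}\le U_J(n_i,N).$$
*For every such $J$, $n$ and $i$, each bound is attained by a network with $a_{jr}\in\{0,1/C_j\}$.*

PROOF. We use polar coordinates about the mode of a log-concave density, a standard device in convex geometry. Delete the empty routes. Put $k=n_i$, $l=N-k$, $\lambda=\Lambda^{\rm PF}(n)$ and $X_r=\lambda_ry_r(\theta)$. Then $\sum_rX_r\le1$ on $\Delta$, the density of $\theta$ is proportional to $\prod_rX_r^{n_r}$, and
$$\frac{\Lambda_i^{\rm SN}(n)}{\lambda_i}=\frac{k}{N+J-1}\,\mathbb E_n[1/X_i].\tag{3.2}$$

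The Kuhn–Tucker conditions provide $q^*\ge0$ with $\lambda_ry_r(q^*)=n_r$ for all $r$ and $q_j^*(1-a_j\cdot\lambda)=0$ for all $j$. Summing gives $|q^*|=N$. Thus $\theta^*=q^*/N$ belongs to $\Delta$, and $X_r=n_r/N$ at $\theta^*$.

Write $\theta=\theta^*+\rho v$, with $v$ a unit vector parallel to $\Delta$, and condition on $v$. Then $\rho$ ranges over an interval $[0,\rho_v)$, on which each $X_r$ is affine and positive. Its density is proportional to
$$\rho^{J-2}X_i^k(1-X_i)^l\,w(\rho),\qquad\text{where }w(\rho)=(1-X_i)^{-l}\prod_{r\ne i}X_r^{n_r}.$$
Since $\rho\,dX_r/d\rho=X_r-n_r/N$,
$$\rho\,\frac{d}{d\rho}\log w=\frac1N\Big(\frac{l^2}{1-X_i}-\sum_{r\ne i}\frac{n_r^2}{X_r}\Big)\le0.$$
The inequality follows from Cauchy–Schwarz and $\sum_{r\ne i}X_r\le1-X_i$. So $w$, extended by zero beyond $\rho_v$, is nonincreasing.

Suppose $X_i$ increases with $\rho$. Its conditional density on $(\beta,1)$ is then $f$ times a nonincreasing function. As $1/x$ is decreasing, Chebyshev's association inequality gives
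$$\frac{\int_\beta^1x^{-1}f}{\int_\beta^1f}\le\mathbb E_n[1/X_i\mid v]\le\frac1\beta.$$
If $X_i$ decreases with $\rho$, its conditional density on $(0,\beta)$ is $f$ times a nondecreasing function, and
$$\frac1\beta\le\mathbb E_n[1/X_i\mid v]\le\frac{\int_0^\beta x^{-1}f}{\int_0^\beta f}.$$
If $X_i$ is constant, the conditional expectation is $1/\beta$. Averaging over $v$ in (3.2) proves both bounds.

For attainment, take a set $G$ of routes with total population $N_G\in(0,N)$. Let queue 1 have capacity $N$ and serve every route. Let the other queues have capacity $N_G$ and serve exactly the routes in $G$. The vector $n$ is feasible and is optimal for the constraint of queue 1 alone, so $\lambda=n$.

Under $u$, the variable $t=1-\theta_1$ has density proportional to $t^{J-2}$. If $G=\{i\}$, then $X_i=\beta+(1-\beta)t$. If $G$ is the complement of $\{i\}$, then $X_i=\beta(1-t)$. In both cases every other $X_r$ is a constant multiple of $1-X_i$. Hence $X_i$ has density proportional to $f$ on $(\beta,1)$ in the first case and on $(0,\beta)$ in the second. These give $L_J$ and $U_J$, respectively. □

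REMARK 1. Let $N\to\infty$ with $k/N$ converging in $(0,1)$. Laplace's method, with $x=\beta\pm\rho\sqrt{\beta(1-\beta)/N}$, gives
$$1-L_J(k,N)\sim U_J(k,N)-1\sim\frac{\sqrt2\,\Gamma(J/2)}{\Gamma((J-1)/2)}\sqrt{\frac1k-\frac1N}.$$
Up to a common scaling of capacities, the extremal networks depend only on $n/N$. The order $h^{-1/2}$ in Theorem 3.1 is therefore attained by a fixed network.

**4. A macroscopic model: Balanced fairness.** Now let $\mathcal C$ be any capacity region. It is described by the compact set of constraints
$$\mathcal A=\{a\in\mathbb R_+^I:\ a\cdot\Lambda\le1\text{ for all }\Lambda\in\mathcal C\}.$$
Functions on $\mathbb Z_+^I$ are extended by zero, and we write $T_a\Psi(n)=\sum_i a_i\Psi(n-e_i)$. A positive function $\Psi$ on $\mathbb Z_+^I$ is *feasible* if its rates $(\Psi(n-e_i)/\Psi(n))_i$ belong to $\mathcal C$ for every $n$. Equivalently, $T_a\Psi\le\Psi$ for all $a\in\mathcal A$.

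DEFINITION 1 (Balanced fairness [2]). Let $\Phi(0)=1$ and, for $n\in\mathbb Z_+^I\setminus\{0\}$, let
$$\Phi(n)=\max_{a\in\mathcal A}T_a\Phi(n).$$
The balanced fair allocation is $\Lambda_i^{\rm BF}(n)=\Phi(n-e_i)/\Phi(n)$.

The function $\Phi$ is feasible, and induction on $N$ shows that it is minimal:
$$\Phi\le\Psi/\Psi(0)\qquad\text{for every feasible }\Psi.\tag{4.1}$$
Taking $\Psi(n)=\lambda^{-n}$ for positive $\lambda\in\mathcal C$, and then using continuity in $\lambda$, gives
$$\Phi(n)\lambda^n\le1\qquad\forall\lambda\in\mathcal C.\tag{4.2}$$

The main step is a matching lower bound in which $\lambda$ is the balanced fair allocation itself. Define $\mu(n)=\binom Nn(n/N)^n$.

PROPOSITION 4.1. *For every $n\ne0$,*
$$\Phi(n)\,\Lambda^{\rm BF}(n)^n\ge\mu(n).$$

PROOF. Write $\Lambda=\Lambda^{\rm BF}$ and
$$W(n)=\Phi(n)\binom Nn^{-1}\prod_{i:n_i>0}\Big(\frac{N\Lambda_i(n)}{n_i}\Big)^{n_i}.$$
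We must prove $W(n)\ge1$. Since $W(e_k)=1$, it suffices to find, for $N\ge2$, a route $k$ with $n_k\ge1$ and $W(n-e_k)\le W(n)$.

Choose $a\in\mathcal A$ with $\Phi(n)=T_a\Phi(n)$. Then $p_k=a_k\Lambda_k(n)$ defines a probability distribution on the nonempty routes. For each nonempty route $i$,
$$\sum_kp_k\frac{\Lambda_i(n-e_k)}{\Lambda_i(n)}=\frac{T_a\Phi(n-e_i)}{\Phi(n-e_i)}\le1.$$
Average this over $i$ with weights $n_i/N$. It follows that, for some nonempty route $k$, the state $m=n-e_k$ satisfies
$$\sum_i\frac{n_i}{N}\,\frac{\Lambda_i(m)}{\Lambda_i(n)}\le1.$$
The arithmetic–geometric mean inequality, with weights $m_i/(N-1)$, now gives
$$\prod_{i:m_i>0}\Big(\frac{(N-1)\Lambda_i(m)}{m_i}\Big)^{m_i}\le\prod_{i:m_i>0}\Big(\frac{N\Lambda_i(n)}{n_i}\Big)^{m_i}.$$
Multiply this by the identity
$$\Phi(m)\binom{N-1}{m}^{-1}=\Phi(n)\binom Nn^{-1}\frac{N\Lambda_k(n)}{n_k}$$
to obtain $W(m)\le W(n)$. □

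THEOREM 4.1. *For every capacity region and every $n\ne0$, the ratios $R_i=\Lambda_i^{\rm BF}(n)/\Lambda_i^{\rm PF}(n)$ satisfy*
$$\sum_i n_i\big(\sqrt{R_i}-1\big)^2\le\sum_i n_i\log\frac1{R_i}\le\log\frac1{\mu(n)}\le(I-1)\Big(1+\frac12\log N\Big).$$

PROOF. The first inequality follows from $(\sqrt R-1)^2\le R-1-\log R$ and (1.1). The second follows from Proposition 4.1 and (4.2) with $\lambda=\Lambda^{\rm PF}(n)$.

For the third, put $s(k)=\log(k!\,e^k/k^k)$, so that $\log(1/\mu(n))=\sum_is(n_i)-s(N)$. The function $s$ is increasing, and $s(N)\le1+\frac12\log N$. □

COROLLARY 4.1. *If $n^{(h)}/h\to x$ and $x_i>0$, then $\Lambda_i^{\rm BF}(n^{(h)})\to\Lambda_i^{\rm PF}(x)$. In particular, for every $x\in\mathbb R_+^I$,*
$$\Lambda^{\rm BF}(\lfloor hx\rfloor)\xrightarrow[h\to\infty]{}\Lambda^{\rm PF}(x).$$

PROOF. Theorem 4.1 gives $R_i\to1$ whenever $n_i/(1+\log N)\to\infty$. The function $\Lambda_i^{\rm PF}$ is invariant under scaling and continuous at $x$. □

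**5. Relating balanced fairness to multi-class queueing networks.** In this section $\mathcal C$ is a polytope and $I\ge2$. We show that $\Phi$ is comparable to a mixture of the normalizing constants of Section 2. To pass from values of $\Phi$ to its rates, we use the following monotonicity.

LEMMA 5.1. *On any capacity region, the rate per document $\Lambda_i^{\rm BF}(n)/n_i$ is nonincreasing in $n_i\ge1$.*

Equivalently, $n!\,\Phi(n)$ is log-convex in each coordinate. The proof, given in the Appendix, is in the spirit of Davenport and Pólya [6]. The lemma plays the role that the Li–Yau inequality [10] plays for the heat equation.

Let $H(y)=\max_{\Lambda\in\mathcal C}y\cdot\Lambda$, and define
$$V(n)=\frac1{n!}\int_{\mathbb R_+^I}y^ne^{-H(y)}\,dy,\qquad\Lambda_i^V(n)=\frac{V(n-e_i)}{V(n)}.$$

LEMMA 5.2. (i) *The function $V$ is feasible.*

(ii) *For all $n$ and all $\lambda\in\mathcal C$, $\ \sum_in_i\lambda_i/\Lambda_i^V(n)\le N+I$.*

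(iii) *The function $V$ is a finite positive combination of normalizing constants of networks with $I$ queues, each network having linearly independent load vectors in $\mathcal A$.*

This is also proved in the Appendix. Below, $K$ denotes a constant depending only on $\mathcal C$ and $\delta$, whose value may change from line to line.

PROPOSITION 5.1. *Let $\delta>0$. Then $\Phi(n)\le KV(n)$ for all $n$, and $V(n)\le K\Phi(n)$ whenever $\min_in_i\ge\delta N$.*

PROOF. The first bound follows from (4.1) and Lemma 5.2(i). For the second, it suffices to prove $B_n\le K\Phi(n)$ for large $N$, where $B$ belongs to one of the networks in Lemma 5.2(iii). Let $a_1,\dots,a_I$ be its load vectors, and put $D(m)=\min_jB_m^{(j)}$.

By (2.2), $B=D+\max_jT_{a_j}B$. Also $T_{a_j}\Phi\le\Phi$ and $T_{a_j}\Phi(0)=0$. Induction on $N$ therefore gives
$$B_n\le\sum_{0\le m\le n}D(m)\,\Phi(n-m).\tag{5.1}$$

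Let $\lambda=\Lambda^{\rm PF}(n)$ and $g(m)=\Phi(m)\lambda^m$. By (1.1) and $\min_in_i\ge\delta N$, the vector $\lambda$ lies in a fixed compact subset of $(0,\infty)^I$. The vectors $p_j=(a_{ji}\lambda_i)_i$ are linearly independent and satisfy $|p_j|\le1$. Let $F_j$ be the convex hull of all of them except $p_j$.

For $p\ge0$ with $|p|\le1$, and $m\ne0$, the bound $\mu(m)\le1$ and Pinsker's inequality give
$$\binom{|m|}{m}p^m\le\exp\Big(-\frac{|m|}2\,\Big|\frac m{|m|}-p\Big|^2\Big).$$
Hence, by Lemma 2.1,
$$B_m^{(j)}\lambda^m\le\binom{|m|+I-2}{I-2}\exp\Big(-\frac{|m|}2\operatorname{dist}\big(m/|m|,F_j\big)^2\Big).$$
The sets $F_j$ are the facets of a simplex, so they have no common point. By compactness, the largest of these $I$ distances is bounded below, uniformly in $m$ and $\lambda$. Thus, for some $c=c(\mathcal C,\delta)>0$,
$$D(m)\lambda^m\le Ke^{-2c|m|}.\tag{5.2}$$

We claim that, for large $N$,
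$$g(n-m)\le e^{c|m|}g(n)\qquad\text{for all }0\le m\le n.\tag{5.3}$$
By Theorem 4.1 and the continuity of $\Lambda^{\rm PF}$, there is $\eta=\eta(\mathcal C,\delta)\in(0,\delta/2)$ with the following property. For large $N$, all $i$ and all $n'$ with $|n'-n|\le\eta N$,
$$g(n'-e_i)/g(n')=\Lambda_i^{\rm BF}(n')/\lambda_i\le e^c.$$
This proves (5.3) for $|m|\le\eta N$. For larger $m$, note that $g(n-m)\le1$ by (4.2). On the other hand, Proposition 4.1 and the optimality of $\lambda$ give $g(n)\ge\mu(n)$, which exceeds $e^{-c\eta N}$ for large $N$. This proves the claim.

Substituting (5.2) and (5.3) into (5.1) gives $B_n\lambda^n\le Kg(n)\sum_me^{-c|m|}$. The sum is finite, so the result follows. □

THEOREM 5.1. *Let $\mathcal C$ be a polytope and $\delta>0$. Whenever $\min_in_i\ge\delta N>0$,*
$$\Big|\log\frac{\Lambda_i^{\rm BF}(n)}{\Lambda_i^{\rm PF}(n)}\Big|\le\frac K{\sqrt N}\qquad\text{for all }i.$$

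PROOF. We may take $N$ large. Keep $\lambda$ and $g$ as above, and put $\ell=\lfloor\sqrt N\rfloor$. Lemmas 3.1 and 5.2 give
$$\big|\log\big(\Lambda_i^V(n+te_i)/\lambda_i\big)\big|\le K/\sqrt N\qquad\text{for }|t|\le\ell.$$
Multiplying $\ell$ of these ratios gives $V(n\pm\ell e_i)\lambda_i^{\pm\ell}\le KV(n)$. By Proposition 5.1, $g(n\pm\ell e_i)\le Kg(n)$.

Let $R=\Lambda_i^{\rm BF}(n)/\lambda_i$. Lemma 5.1 gives
$$\frac{g(n+\ell e_i)}{g(n)}\ge\Big(R\Big(1+\frac\ell{n_i}\Big)\Big)^{-\ell},\qquad\frac{g(n-\ell e_i)}{g(n)}\ge\Big(R\Big(1-\frac\ell{n_i}\Big)\Big)^{\ell}.$$
Therefore $|\log R|\le K/\ell+K\ell/n_i\le K/\sqrt N$. □

REMARK 2. This order is attained. Take $\mathcal C=\{\Lambda\ge0:\Lambda_1+\Lambda_2\le2,\ \Lambda_1\le1\}$. The recursion in Definition 1 is solved by $\Phi(n)=\mathbb P(\mathrm{Bin}(N,1/2)\le n_1)$. At $n=(m,m)$ we have $\Lambda_1^{\rm PF}=1$, whereas
$$\Lambda_1^{\rm BF}=\frac1{1+\mu(m,m)},\qquad\mu(m,m)\sim(\pi m)^{-1/2}.$$

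**6. Necessity of the logarithm.** We now construct regions with three routes. A small change in the rate of the first route will alter the curvature of the region available to the other two, and hence alter a polynomial factor in $\Phi$.

For $0<\gamma\le1/2$, let
$$S_\gamma=\{x\in\mathbb R_+^2:\ x_1^{1/\gamma}+x_2^{1/\gamma}\le2\},$$
and let $S_0=[0,1]^2$. On $rS_\gamma$, the function $\Phi$ of Definition 1 is
$$r^{-M}\Big(2^{-M}\binom M{m_1}\Big)^\gamma,\qquad M=m_1+m_2,\tag{6.1}$$
because its rates $r(2m_i/M)^\gamma$ lie on the curved boundary. We need one inclusion, proved in the Appendix.

LEMMA 6.1. *If $(w_s)$ is a finite probability vector, $\gamma_s\in[0,1/2]$ and $2\sum_sw_s\gamma_s\le\gamma\le1/2$, then $\sum_sw_sS_{\gamma_s}\subset S_\gamma$.*

Fix $b\in(0,1/2]$ and put $\gamma_t=16^{1-t}/2$ for $t\ge1$. Take a finite or infinite sequence $\varepsilon_t\in(0,1/2]$ such that $\gamma_t/\varepsilon_t$ is increasing. Add an index $t=\infty$ with $\gamma_\infty=\varepsilon_\infty=0$. Let $\mathcal C$ consist of the nonnegative vectors dominated by a convex combination of points of the compact set
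$$\bigcup_t\ \{1-\varepsilon_t\}\times(1+b\varepsilon_t)S_{\gamma_t}.$$

PROPOSITION 6.1. *Suppose that positive integers $m$, $k_0$ and a finite index $t$ satisfy*
$$k_0=2bm,\qquad k_0\ge512\log m,\qquad16k_0\varepsilon_t^2=\gamma_t\log m,\qquad m^{\gamma_t}>8^8.$$
*Then, for some integer $k\in(k_0,2k_0]$,*
$$\Lambda_1^{\rm PF}(k,m,m)=1\qquad\text{and}\qquad\Lambda_1^{\rm BF}(k,m,m)<1-\varepsilon_t/32.$$

PROOF. The region contains $(1,1,1)$. All its points satisfy $\Lambda_1\le1$ and $2b\Lambda_1+\Lambda_2+\Lambda_3\le2b+2$. So $n\cdot\Lambda\le N$ on $\mathcal C$ when $n=(k,m,m)$ and $k\ge k_0$. Since $\log\Lambda_i\le\Lambda_i-1$, it follows that $\Lambda^{\rm PF}(n)=(1,1,1)$. Also $\Phi\le1$ by (4.2), and $\Phi(k,0,0)=1$.

Write $\gamma=\gamma_t$, $\varepsilon=\varepsilon_t/16$, $\mu=\mu(m,m)$ and $\phi_k=\Phi(k,m,m)$. We bound $\phi_k$ from above and an average of the $\phi_k$ from below.

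The product of $(1-\varepsilon_t)^{-k}$ and the function (6.1) for $(1+b\varepsilon_t)S_\gamma$ is feasible. Moreover,
$$(1-\varepsilon_t)^{-k_0}(1+b\varepsilon_t)^{-2m}\le e^{2k_0\varepsilon_t^2}=m^{\gamma/8}.$$
Thus (4.1) gives
$$\phi_k\le Z(1-16\varepsilon)^{k_0-k},\qquad\text{where }Z=m^{\gamma/8}\mu^\gamma.\tag{6.2}$$

Next suppose $(1-\varepsilon,x)\in\mathcal C$. This point is dominated by a convex combination whose weights satisfy $\sum_sw_s\varepsilon_s\le\varepsilon$. Splitting the indices into $s\le t$ and $s>t$ gives
$$\sum_sw_s\gamma_s\le(\gamma/\varepsilon_t)\varepsilon+\gamma/16=\gamma/8.$$
Let $r=\sum_sw_s(1+b\varepsilon_s)\in[1,1+b\varepsilon]$. Lemma 6.1, with weights $w_s(1+b\varepsilon_s)/r\le2w_s$, shows that $x\in(1+b\varepsilon)S_{\gamma/2}$.

For $m'\in\mathbb Z_+^2$, define $\Psi(m')=\varepsilon\sum_{k\ge0}(1-\varepsilon)^k\Phi(k,m')$, so that $\Psi(0)=1$. Average the vectors $\Lambda^{\rm BF}(k,m')\in\mathcal C$ with weights proportional to the terms of this sum. The average has first coordinate $1-\varepsilon$, and its other coordinates are the rates of $\Psi$. Hence $\Psi$ is feasible for $(1+b\varepsilon)S_{\gamma/2}$. By (4.1), (6.1) and $(1+b\varepsilon)^{-2m}\ge(1-\varepsilon)^{k_0}$,
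$$\mu^{\gamma/2}\le\varepsilon\sum_{k\ge0}(1-\varepsilon)^{k-k_0}\phi_k.\tag{6.3}$$

Suppose now that $\Lambda_1^{\rm BF}(k,m,m)\ge1-\varepsilon/2$ for all $k\in(k_0,2k_0]$. Then $\phi_k\le Z(1-\varepsilon/2)^{k_0-k}$ on this range, so these terms contribute at most $2Z$ to the right side of (6.3). By (6.2), the terms with $k\le k_0$ contribute at most $Z$. Since $\phi_k\le1$, the terms with $k>2k_0$ contribute at most
$$e^{-\varepsilon k_0}=\exp\Big(-\tfrac1{64}\sqrt{k_0\gamma\log m}\Big)\le m^{-\gamma/2}.$$
Using $\frac12m^{-1/2}\le\mu\le m^{-1/2}$, we obtain $\frac12m^{-\gamma/4}\le4m^{-3\gamma/8}$. This contradicts $m^\gamma>8^8$. □

THEOREM 6.1. (a) *Let $m$ be sufficiently large, and let $k_0$ be an integer with $512\log m\le k_0\le m$. There are a capacity region in $\mathbb R_+^3$ and an integer $k\in(k_0,2k_0]$ such that*
$$\frac{\Lambda_1^{\rm BF}(k,m,m)}{\Lambda_1^{\rm PF}(k,m,m)}<1-\frac1{200}\sqrt{\frac{\log m}{k_0}}.$$

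(b) *For every positive function $\omega(N)=o(\log N)$, there is a single capacity region in $\mathbb R_+^3$ on which*
$$\frac{\Lambda_1^{\rm BF}(n)}{\Lambda_1^{\rm PF}(n)}<1-\sqrt{\frac{\omega(N)}N}$$
*for infinitely many $n$ with $\min_in_i\ge N/4$.*

PROOF. For (a), apply Proposition 6.1 with $b=k_0/(2m)$ and the one-term sequence $\varepsilon_1=\sqrt{\log m/(32k_0)}$.

For (b), take $b=1/2$ and $\varepsilon_t=\sqrt{\gamma_t\log m_t/(16m_t)}$. Choose integers $m_t$ growing so quickly that $\gamma_t/\varepsilon_t$ increases, the hypotheses of Proposition 6.1 hold with $k_0=m=m_t$, and
$$\omega(N)\le128^{-2}\gamma_t\log m_t\qquad\text{for }3m_t<N\le4m_t.$$
Then $\varepsilon_t/32\ge\sqrt{\omega(N)/N}$ on this range, and the proposition supplies a state for each $t$. □

Part (a) shows that the order $\sqrt{\log N/n_i}$ given by Theorem 4.1 is optimal uniformly over regions. In particular, $n_i\to\infty$ is not sufficient for uniform convergence of balanced fairness, although by Theorem 3.1 it is sufficient for networks of $J$ queues. Part (b) shows that Theorem 5.1 fails for general regions, even with a constant depending on the region.

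## APPENDIX

PROOF OF LEMMA 5.1. We prove by induction on $N$ that, if $k=n_i\ge1$, then
$$\frac{k+1}k\,\Phi(n+e_i)\Phi(n-e_i)\ge\Phi(n)^2.$$
Put $x=\Phi(n)/\Phi(n-e_i)$ and
$$Q(m)=\frac{k+1}k\Phi(m+e_i)+x^2\Phi(m-e_i).$$
We claim that $Q(n-e_r)\ge2x\Phi(n-e_r)$ for every $r$.

If $r\ne i$ and $n_r=0$, both sides vanish. If $r\ne i$ and $n_r\ge1$, the claim follows from the induction hypothesis at $n-e_r$ and the arithmetic–geometric mean inequality. For $r=i$, we have $x^2\Phi(n-2e_i)\ge\frac{k-1}k\Phi(n)$. This is the induction hypothesis if $k\ge2$, and is trivial if $k=1$. Hence $Q(n-e_i)\ge2\Phi(n)=2x\Phi(n-e_i)$.

Choose $a\in\mathcal A$ with $T_a\Phi(n)=\Phi(n)$. Since $\Phi\ge T_a\Phi$,
$$Q(n)\ge\sum_ra_rQ(n-e_r)\ge2x\Phi(n).$$
Subtracting $x^2\Phi(n-e_i)=x\Phi(n)$ completes the induction. □

PROOF OF LEMMA 5.2. Let $Y$ have density proportional to $y^ne^{-H(y)}$ on $\mathbb R_+^I$.

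(i) The function $H$ is Lipschitz, and $\nabla H\in\mathcal C$ almost everywhere. For $n_i\ge1$, integration by parts gives $\Lambda_i^V(n)=\mathbb E[\partial_iH(Y)]$. For $n_i=0$ the rate is zero. So $\Lambda^V(n)\le\mathbb E[\nabla H(Y)]\in\mathcal C$.

(ii) We have $n_i/\Lambda_i^V(n)=1/\mathbb E[1/Y_i]\le\mathbb E[Y_i]$, and $\lambda\cdot Y\le H(Y)$. By homogeneity, $H(Y)$ has the gamma distribution with shape $N+I$ and mean $N+I$.

(iii) As $\mathcal C$ is a polytope, $\mathbb R_+^I$ can be divided into finitely many simplicial cones, with disjoint interiors, on each of which $H$ is linear. Normalize the generators $a_1,\dots,a_I$ of one such cone by $H(a_j)=1$. They are then linearly independent elements of $\mathcal A$. Substituting $y=\sum_jq_ja_j$ and using Lemma 2.1 shows that this cone contributes $|\det(a_{ji})|\,B_n$ to $V(n)$. □

PROOF OF LEMMA 6.1. It suffices to compare support functions in the directions $\pi=(\frac{1+z}2,\frac{1-z}2)$, $|z|\le1$. By Hölder's inequality, the support function of $S_\gamma$ in this direction is
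$$\Big(\sum_{i=1}^2\pi_i(2\pi_i)^{\gamma/(1-\gamma)}\Big)^{1-\gamma}.$$
Since $\gamma/(1-\gamma)\le1$, Jensen's inequality bounds this above by $(1+z^2)^\gamma\le1+\gamma z^2$. Jensen's and Pinsker's inequalities bound it below by
$$\exp\Big(\gamma\sum_i\pi_i\log2\pi_i\Big)\ge1+\gamma z^2/2.$$
Support functions are additive under Minkowski sums, and $\sum_sw_s(1+\gamma_sz^2)\le1+\gamma z^2/2$. □
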